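# A short proof that finitistic and big test ideals agree for numerically $\mathbb Q$-Gorenstein pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takagi proved that $\tau_{\rm b}(R,\Delta,\mathfrak a^t)=\tau_{\rm fg}(R,\Delta,\mathfrak a^t)$ when $K_X+\Delta$ is numerically $\mathbb Q$-Cartier, and when $R$ has dimension two. We give a short proof of the full theorem. The new point is that, for a numerically $\mathbb Q$-Cartier Weil divisor $B$, one nonzero element lies in all the ideals $R(mB)R(-mB)$. This removes the need for a valuative criterion for tight closure, for completion, and for test elements. In dimension two no geometry is needed.

## 1. Introduction

### Definitions and statement

Let $R$ be an $F$-finite Noetherian normal domain of characteristic $p>0$, and let $X=\operatorname{Spec}R$. For a Weil divisor $D$, write $R(D)=\Gamma(X,\mathcal O_X(D))$. Fix an effective $\mathbb Q$-divisor $\Delta$, a nonzero ideal $\mathfrak a$, and a real number $t\ge0$. For each power $q$ of $p$, put
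$$\Delta_q=\lceil (q-1)\Delta\rceil,\qquad T_q=R(\Delta_q),\qquad \mathfrak a_q=\mathfrak a^{\lceil t(q-1)\rceil}.$$

An element $\xi$ of an $R$-module $M$ lies in the $(\Delta,\mathfrak a^t)$-*tight closure* $0^*_M$ if there is $0\neq c\in R$ such that
$$y^{1/q}\otimes\xi=0\ \text{ in }\ T_q^{1/q}\otimes_RM\qquad\text{for all } q\gg0 \text{ and all } y\in c\,\mathfrak a_q. \tag{1}$$
The *finitistic tight closure* $0_M^{*\rm fg}$ is the union of the $0^*_{M'}$ over all finitely generated submodules $M'\subseteq M$. It is a submodule of $0^*_M$. Let $E=\bigoplus_{\mathfrak m}E_R(R/\mathfrak m)$, the sum being over the maximal ideals. The two test ideals are
$$\tau_{\rm b}(R,\Delta,\mathfrak a^t)=\operatorname{Ann}_R0^*_E,\qquad \tau_{\rm fg}(R,\Delta,\mathfrak a^t)=\operatorname{Ann}_R0^{*\rm fg}_E .$$

An *alteration* is a proper, surjective, generically finite morphism of varieties. A $\mathbb Q$-divisor $D$ on a normal variety is *numerically $\mathbb Q$-Cartier* at a point if, on some neighbourhood $U$, we have $D|_U=\pi_*D_V$. Here $\pi\colon V\to U$ is an alteration with $V$ regular, and $D_V$ is a $\mathbb Q$-divisor of degree zero on every curve contracted by $\pi$. If $R$ is essentially of finite type over a field, a divisor on $X$ is numerically $\mathbb Q$-Cartier if it comes by localization from a divisor on a normal affine variety having this property at all points of $X$. These are the definitions of [Ta], which follow [BSTZ, BdFFU, dFDTT].

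**Theorem A** (Takagi [Ta, Main Theorem]). *Suppose that*

*(a) $R$ is essentially of finite type over a field and $K_X+\Delta$ is numerically $\mathbb Q$-Cartier, or*

*(b) $\dim R=2$.*

*Then $0^*_E=0^{*\rm fg}_E$. In particular, $\tau_{\rm b}(R,\Delta,\mathfrak a^t)=\tau_{\rm fg}(R,\Delta,\mathfrak a^t)$.*

### Previous work

Building on Williams [Wi] and MacCrimmon [Mc], Aberbach and MacCrimmon [AM] treated $\mathbb Q$-Gorenstein rings. Triples with $K_X+\Delta$ $\mathbb Q$-Cartier are treated in [BSTZ, Proposition 3.7]. Case (b) with $\Delta=0$ and $\mathfrak a=R$ follows from [LS, Theorem 8.8]. The equality is also known for pairs with finitely generated anticanonical algebra [CEMS]. Later criteria [AP, AHP] use bounds on local cohomology. They assume that the ring is Cohen–Macaulay and $\mathbb Q$-Gorenstein in codimension two, so they do not cover Theorem A.

To my knowledge, Takagi's is the only previous proof of Theorem A. To describe it, consider the *trace ideal* of a Weil divisor,
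$$\operatorname{tr}(D)=R(D)\,R(-D)\subseteq R .$$
It is nonzero, commutes with localization, and satisfies $\operatorname{tr}(D)\operatorname{tr}(D')\subseteq\operatorname{tr}(D+D')$.

Takagi uses an estimate adapted from [BdFFU]: if $B$ is numerically $\mathbb Q$-Cartier and $\nu$ is a divisorial valuation, then $\nu(\operatorname{tr}(mB))=o(m)$. This gives tight closure equations on a finite cover, with a multiplier that varies with $q$. To return to a fixed multiplier, he extends to triples the Hochster–Huneke theorem on elements of small order in $R^+$ [HH]. That step requires test elements, and it requires passing both test ideals and the valuation to the completion. The proof also uses a lemma on Koszul cohomology [Ha, Lemma A.3] and, for (b), intersection theory on a resolution.

### What is new

We replace the asymptotic estimate by a uniform statement, which I have not seen in the literature.

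**Theorem B.** *Let $X=\operatorname{Spec}R$ be a normal affine variety over a field $k$, and let $\pi\colon V\to X$ be an alteration. There is a nonzero $b\in R$ such that $b\in\operatorname{tr}(\pi_*N)$ for every $\pi$-numerically trivial Cartier divisor $N$ on $V$.*

The proof combines Fujita's vanishing theorem with the Cauchy–Binet formula. With Theorem B the multiplier never varies with $q$, and Theorem A becomes a direct computation in $R$. None of the other tools just listed is needed.

Section 2 contains that computation and already settles dimension two. Section 3 proves Theorem B, and Section 4 concludes. Fujita's theorem is standard, but Section 5 includes a short proof of the case needed for Theorem A. No result of [Ta] is used.

## 2. The local computation

In this section $(R,\mathfrak m)$ is local of dimension $n\geq2$. An $F$-finite Noetherian ring is a quotient of a regular ring [Ga, Remark 13.6]. Local duality therefore gives two standard facts about the normal domain $R$:
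$$E\cong H^n_{\mathfrak m}(R(K_X)),\qquad\qquad \operatorname{Ann}_R H^j_{\mathfrak m}(R)\neq0\quad\text{for } j<n .$$

For a system of parameters $\mathbf x=x_1,\dots,x_n$, write $\mathbf x^s=x_1^s,\dots,x_n^s$. For $w\in M$, let $[w;\mathbf x]$ be the image of $w$ under
$$M/\mathbf xM\longrightarrow \varinjlim_s M/\mathbf x^sM=H^n_{\mathfrak m}(M).$$
This is the Čech class of $w/(x_1\cdots x_n)$. We say that $u\in R$ **controls** $M$ if, for every system of parameters $\mathbf x$ and every $w\in M$,
$$[w;\mathbf x]=0\quad\Longrightarrow\quad uw\in\mathbf xM .$$

**Lemma 1.** *Let $D$ be a Weil divisor on $X$.*

1. *If $n=2$, then $1$ controls $R(D)$.*
2. *Some nonzero $c_0\in R$ controls $R$.*
3. *If $c_0$ controls $R$ and $b\in\operatorname{tr}(D)$, then $c_0b$ controls $R(D)$.*

*Proof.* (1) The module $R(D)$ is reflexive, so it has depth two. Hence $\mathbf x$ is a regular sequence on it, and the maps in the direct system are injective.

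(2) This is classical; compare [BH, §8.1]. The map $R/\mathbf xR=H^n(\mathbf x;R)\to H^n_{\mathfrak m}(R)$ is an edge map of the Koszul cohomology spectral sequence
$$H^i(\mathbf x;H^j_{\mathfrak m}(R))\Rightarrow H^{i+j}(\mathbf x;R).$$
Its kernel is filtered by subquotients of the modules $H^{n-j}(\mathbf x;H^j_{\mathfrak m}(R))$ with $j<n$. So any nonzero $c_0\in\prod_{j<n}\operatorname{Ann}H^j_{\mathfrak m}(R)$ works.

(3) Write $b=\sum f_ig_i$ with $f_i\in R(D)$ and $g_i\in R(-D)$. Suppose that $[w;\mathbf x]=0$ in $H^n_{\mathfrak m}(R(D))$. Applying $g_i\colon R(D)\to R$ gives $[g_iw;\mathbf x]=0$, so $c_0g_iw\in\mathbf xR$. Multiplying by $f_i$ and summing gives $c_0bw\in\mathbf xR(D)$. ∎

The choice of parameters in the next proof goes back to Williams and MacCrimmon [Wi, Mc].

**Proposition 2.** *If one nonzero $u\in R$ controls $M_q:=R(qK_X+\Delta_q)$ for all $q$, then $0^*_E=0_E^{*\rm fg}$.*

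*Proof.* Changing $K_X$ within its linear equivalence class does not change $M_q$ up to isomorphism. So we may assume that $J:=R(K_X)\subseteq\mathfrak m$, and in particular $K_X\le0$. Identify $E$ with $H^n_{\mathfrak m}(J)$.

Choose $0\ne x_1\in J$, and let $\Sigma$ be the complement of the union of the minimal primes of $x_1R$. The ring $\Sigma^{-1}R$ is a semilocal Dedekind domain, hence a principal ideal domain. So there are $g\in J$ and $x_2\in\Sigma$ with $x_2J\subseteq gR$. Since $n\ge2$, we may take $x_2\in\mathfrak m$. Extend $x_1,x_2$ to a system of parameters $\mathbf x$.

Let $\xi\in0^*_E$, with $c$ as in (1). Replacing $\mathbf x$ by some $\mathbf x^s$ preserves the conditions $x_1\in J$ and $x_2J\subseteq gR$. We may therefore write $\xi=[z;\mathbf x]$ with $z\in J$. Since $K_X\le0$ and $K_X\le\operatorname{div}(x_2/g)$, we have
$$M_q\subseteq T_q,\qquad x_2^qM_q\subseteq g^qT_q. \tag{2}$$
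Put
$$\eta=[x_1;\,x_1^2,x_2^2,x_3,\dots,x_n]\in E,\qquad I=(gx_1,\,x_2^2,\,x_3,\dots,x_n).$$
Because $g,x_1,z\in J$, we have
$$I\eta=0,\qquad x_2z\,\eta=\xi .$$
We show that $\xi\in0^*_{R\eta}$, which proves the proposition.

Since $J^{[q]}T_q\subseteq M_q$, there is a well-defined additive map
$$T_q^{1/q}\otimes_RH^n_{\mathfrak m}(J)\to H^n_{\mathfrak m}(M_q),\qquad y^{1/q}\otimes[w;\mathbf x^s]\mapsto[yw^q;\mathbf x^{sq}].$$
Let $q\gg0$ and $y\in c\,\mathfrak a_q$. By (1), $[yz^q;\mathbf x^q]=0$. As $u$ controls $M_q$,
$$uyz^q\in x_1^qM_q+\dots+x_n^qM_q .$$
Multiply by $x_2^q$. Apply the second inclusion of (2) to the first summand, and the first inclusion to the other summands. This gives $uy(x_2z)^q\in I^{[q]}T_q$, that is,
$$x_2z\,(uy)^{1/q}\in I\,T_q^{1/q}.$$
Since $I\eta=0$, it follows that
$$(uy)^{1/q}\otimes\xi=x_2z\,(uy)^{1/q}\otimes\eta=0\qquad\text{in }T_q^{1/q}\otimes_RR\eta .$$
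Thus $\xi\in0^*_{R\eta}$, with multiplier $uc$. ∎

## 3. Proof of Theorem B

Let $W$ be projective over an affine scheme of finite type over $k$. A line bundle on $W$ is *numerically trivial* if it has degree zero on every curve in $W$ that is proper over $k$. These are exactly the curves contracted by the map to the affine base. By the projection formula, pullbacks of numerically trivial bundles are numerically trivial.

**Fujita vanishing** ([Fuj]; in this relative form, [Ke, Theorem 1.5]). *Let $\mathcal A$ be an ample line bundle and $\mathcal F$ a coherent sheaf on $W$. There is $m_0$ such that*
$$H^i(W,\mathcal F\otimes\mathcal A^m\otimes\mathcal N)=0$$
*for all $i>0$, all $m\ge m_0$, and all numerically trivial line bundles $\mathcal N$.*

*Proof of Theorem B.* For a Cartier divisor $C$ on $V$, write $\Gamma(C)=H^0(V,\mathcal O_V(C))\subseteq k(V)$.

**Step 1: the coefficients of $\pi_*N$.** Let $P$ be a height one prime of $R$. An alteration is finite over points of codimension one, so $V_P=V\times_X\operatorname{Spec}R_P$ is the spectrum of a semilocal ring. Hence $N|_{V_P}=\operatorname{div}(f)$ for some $f\in k(V)^\times$. Let $\operatorname{Nm}$ be the norm from $k(V)$ to $k(X)$. Since $\pi_*\operatorname{div}(f)=\operatorname{div}(\operatorname{Nm}f)$ [Ful, Proposition 1.4],
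$$\text{the coefficient of $P$ in $\pi_*N$ is }\operatorname{ord}_P(\operatorname{Nm}f). \tag{3}$$
In particular, $\pi_*N$ does not change when $N$ is pulled back along a proper birational morphism. By Chow's lemma we may assume that $\pi$ is projective.

**Step 2: an identity on $V$.** We use the standard device of restricting to the diagonal. Let $A$ be an effective ample Cartier divisor on $V$. The scheme $W=V\times_kV$ is projective over $X\times_kX$. On $W$, the bundle $\mathcal O(A)\boxtimes\mathcal O(A)$ is ample, and $\mathcal O(N)\boxtimes\mathcal O(-N)$ is numerically trivial.

Let $\mathcal I$ be the ideal sheaf of the diagonal. Fujita vanishing gives a positive multiple $H$ of $A$, **independent of $N$**, such that
$$H^1\big(W,\ \mathcal I\otimes(\mathcal O(H+N)\boxtimes\mathcal O(H-N))\big)=0 .$$
So restriction of sections to the diagonal is surjective. By the Künneth formula over $k$, this restriction is the multiplication map
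$$\Gamma(H+N)\otimes_k\Gamma(H-N)\longrightarrow\Gamma(2H).$$
Since $H$ is effective, $1\in\Gamma(2H)$. Therefore
$$1=\sum_{i=1}^{\ell}\alpha_i\beta_i\qquad\text{with }\alpha_i\in\Gamma(H+N),\ \ \beta_i\in\Gamma(H-N). \tag{4}$$

**Step 3: take determinants.** Let $d=[k(V):k(X)]$. Fix a basis of $k(V)$ over $k(X)$, and identify each element of $k(V)$ with its $d\times d$ multiplication matrix. The norm is then the determinant. Since $\Gamma(H)$ is a finitely generated $R$-module, there is $0\ne h\in R$ such that all matrices in $h\Gamma(H)$ have entries in $R$. We show that $b=h^{2d}$, which is independent of $N$, works.

Let $\alpha$ be the $d\times d\ell$ block row $(h\alpha_1\ \cdots\ h\alpha_\ell)$. Let $\beta$ be the $d\ell\times d$ block column with blocks $h\beta_i$. By (4), $\alpha\beta=h^2\cdot\mathrm{Id}_d$. The Cauchy–Binet formula gives
$$h^{2d}=\sum_S\det(\alpha_S)\det(\beta_S), \tag{5}$$
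where $\alpha_S$ and $\beta_S$ run over the corresponding $d\times d$ submatrices of $\alpha$ and $\beta$.

Let $P$ and $f$ be as in Step 1. The functions $f\alpha_i$ and $\beta_if^{-1}$ lie in $H^0(V_P,\mathcal O(H))=\Gamma(H)_P$. So the matrices $f\alpha$ and $\beta f^{-1}$ have entries in $R_P$. Taking maximal minors, we get
$$\operatorname{Nm}(f)\det(\alpha_S)\in R_P,\qquad \operatorname{Nm}(f)^{-1}\det(\beta_S)\in R_P .$$
This holds for every $P$. By (3), $\det(\alpha_S)\in R(\pi_*N)$ and $\det(\beta_S)\in R(-\pi_*N)$. Now (5) shows that $h^{2d}\in\operatorname{tr}(\pi_*N)$. ∎

## 4. Proof of Theorem A

An element of $0^*_E$ has finitely many nonzero components, and each lies in $0^*_{E_R(R/\mathfrak m)}$ for the corresponding $\mathfrak m$. So it suffices to treat one summand. Every element of $E_R(R/\mathfrak m)$ is killed by a power of $\mathfrak m$. Hence its finitely generated submodules, and the tensor products in (1), are the same over $R$ and over $R_{\mathfrak m}$. We may therefore assume that $R$ is local, of dimension $n$.

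If $n\le1$, then $R$ is a field or a discrete valuation ring, and the torsion-free module $T_q^{1/q}$ is flat. So $T_q^{1/q}\otimes R\xi\to T_q^{1/q}\otimes E$ is injective, and every $\xi\in0^*_E$ lies in $0^*_{R\xi}$.

If $n=2$, apply Lemma 1(1) and Proposition 2. This proves (b).

It remains to treat (a) with $n\ge3$. Now $R$ is a local ring of a normal affine variety $X'$ over a field $k$. After shrinking $X'$ and clearing denominators, we have a regular alteration $\pi\colon V\to X'$, a numerically trivial Cartier divisor $N$ on $V$, and an integer $r\ge1$ such that
$$B:=r(K_X+\Delta)=(\pi_*N)|_X .$$
Apply Theorem B to the divisors $mN$ and localize. We obtain $0\neq b\in R$ with $b\in\operatorname{tr}(mB)$ for all integers $m$.

Write $q-1=mr+j$ with $0\le j<r$. Since $r\Delta$ is integral,
$$qK_X+\Delta_q=mB+C_j,\qquad\text{where } C_j=(j+1)K_X+\lceil j\Delta\rceil .$$
Choose a nonzero $b'\in\bigcap_{j=0}^{r-1}\operatorname{tr}(C_j)$. Then $bb'\in\operatorname{tr}(qK_X+\Delta_q)$ for every $q$. By Lemma 1, the element $c_0bb'$ controls every $M_q$. Proposition 2 completes the proof. ∎

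## 5. The case of Fujita vanishing that was used

In Section 4 the field $k$ is $F$-finite, because the residue field of $R$ is an $F$-finite, finitely generated extension of $k$. For completeness we prove Fujita vanishing over such a field, by a version of Fujita's Frobenius argument. We use Serre's theorems and the fact that ampleness depends only on the numerical class (the Nakai criterion; see [Ke, §2]).

Call a coherent sheaf $\mathcal F$ *$i$-good* if there is $m_0$ such that $H^i(\mathcal F\otimes\mathcal A^m\otimes\mathcal N)=0$ for all $m\ge m_0$ and all numerically trivial $\mathcal N$. Cohomology on $W$ vanishes above a fixed degree. So it suffices to show that every coherent sheaf is $i$-good for each $i\geq1$.

By Noetherian induction, assume this for all closed subschemes $W'\subsetneq W$. If $W$ is nonempty and not integral, there are nonzero ideal sheaves with $\mathcal J_1\mathcal J_2=0$. Then $\mathcal J_1\mathcal F$ and $\mathcal F/\mathcal J_1\mathcal F$ are sheaves on smaller closed subschemes, and we are done. So let $W$ be integral.

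By descending induction on $i$, assume that all coherent sheaves are $(i+1)$-good. Then quotients of $i$-good sheaves are $i$-good. Being $i$-good is unaffected by twisting with powers of $\mathcal A$, and every coherent sheaf is a quotient of a finite sum of such powers. It is therefore enough to find one power of $\mathcal A$ that is $i$-good.

Let $F$ be the absolute Frobenius of $W$. The sheaf $\mathcal Hom(F_*\mathcal O_W,\mathcal O_W)$ is coherent and nonzero. So for $l\gg0$ there is a nonzero map $F_*\mathcal O_W\to\mathcal A^{(p-1)l}$. Twisting by $\mathcal A^l$ gives a nonzero map
$$F_*\mathcal G\to\mathcal G,\qquad \mathcal G=\mathcal A^{pl}.$$
Its kernel is $(i+1)$-good. Its cokernel is a sheaf on a smaller closed subscheme, so it is $i$-good. Hence there is $m_0\ge1$ such that
$$H^i(\mathcal G\otimes\mathcal L^p)=H^i(F_*\mathcal G\otimes\mathcal L)\longrightarrow H^i(\mathcal G\otimes\mathcal L)$$
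is surjective whenever $\mathcal L=\mathcal A^m\otimes\mathcal N$ with $m\ge m_0$ and $\mathcal N$ numerically trivial.

The bundle $\mathcal L^p$ has the same form. By iteration, $H^i(\mathcal G\otimes\mathcal L^{p^e})$ surjects onto $H^i(\mathcal G\otimes\mathcal L)$ for every $e$. Since $\mathcal L$ is ample, the source vanishes for $e\gg0$. Thus $\mathcal G$ is $i$-good. ∎

**Remark.** Outside this section, $F$-finiteness was used only to know that $R$ is a quotient of a regular ring. With Keeler's form of Fujita vanishing, our proof therefore gives Theorem A(a) over an arbitrary field of characteristic $p$. Takagi notes this extension when $\Delta=0$ and $\mathfrak a=R$. Also, no property of the ideals $\mathfrak a_q$ was used, so they may be replaced by any sequence of ideals.
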